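# Field theory description of neutrino oscillations in nonuniform external fields with controlled accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the effective Schrödinger equation for neutrino flavor and spin flavor oscillations from the relativistic wave equation and bound its error explicitly. The result holds for any number of Dirac or Majorana neutrinos and for wave packets of any size and shape. Background matter and the electromagnetic field may depend on time and on all three coordinates, and may be discontinuous in space. For fields with gradient at most $D$, the error is governed by $\delta=D^2T^3/E$, where $T$ is the propagation time and $E$ is the neutrino energy. It is at most of order $\delta^{1/3}$ for arbitrary packets. For smooth fields and a localized source we obtain a bound linear in $\delta$. We also prove that a condition on $\delta$ is unavoidable: a weak, static, slowly varying background can convert the flavor completely while the standard equation predicts no conversion. Finally we apply the bounds to neutrinos in the Earth and in the Sun.

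## I. Introduction

The interaction with background matter [1] and with a magnetic field [2] can strongly modify neutrino oscillations. In practice these effects are computed from an effective Schrödinger equation integrated along a straight line. The fundamental object, however, is a multicomponent spinor field in three dimensions. Thus one has to know when the effective equation follows from the field theory and how accurate it is.

Dvornikov [3] studied this problem within relativistic quantum mechanics. He recovered the effective Hamiltonian for neutrinos in matter and a magnetic field and found a correction of relative order $m^2/k^2$, where $m$ is the neutrino mass and $k$ its momentum. That derivation deals with two flavors, constant fields and a plane wave initial condition. The need for a very broad packet, and the evolution in time instead of space, are listed in Ref. [3] as shortcomings of the method.

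Uniform backgrounds were later treated using exact solutions [4] and dressed propagators [5], and adiabatically varying matter was considered in Ref. [6]. The most general derivations for static nonuniform matter are those of Cardall and Chung [7] and of Akhmedov and Wilhelm [8], which include production and detection. The validity condition usually quoted is that the density varies little over a de Broglie wavelength (see Ref. [9] and the survey in Ref. [8]). Kinetic equations are obtained from a gradient expansion [10]. In these treatments of nonuniform media, terms are dropped because they are locally small. To our knowledge, their accumulated effect has not been bounded. Moreover, a gradient expansion does not apply at density jumps, such as those in the Earth.

There are rigorous results on the high energy limit of Dirac scattering by a fixed potential [11] and on high frequency propagation with smooth coefficients [12]. Numerical error bounds were obtained for Gaussian Schrödinger packets in the Aharonov–Bohm problem [13]. For neutrinos one needs an explicit bound which tolerates discontinuities and remains useful when the vacuum and matter phases are very large.

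In the present work we obtain such a bound, Eq. (4.14). We use two known tools: the wave packet transform [14] and the idea behind Kato's theory of smooth perturbations [15].

In Sec. II we formulate the initial condition problem, and in Sec. III we construct the effective Hamiltonian. The main bound is derived in Sec. IV and sharpened for smooth fields in Sec. V. In Sec. VI we show that the usual validity conditions are insufficient. Applications are given in Sec. VII and the results are summarized in Sec. VIII. Auxiliary estimates are proved in Appendices A and B.

## II. Mixed neutrinos in external fields

In this section we write down the wave equation and list our assumptions.

We collect $N$ mass eigenstates in a $4N$-component column $\Psi$. For Dirac neutrinos the Lagrangian is

$$
\mathcal L=\bar\Psi\left(i\gamma^\lambda\partial_\lambda-m-g^\lambda\gamma_\lambda P_L-\tfrac12\mu\,\sigma_{\lambda\rho}F^{\lambda\rho}\right)\Psi, \tag{2.1}
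$$

where $m=\mathrm{diag}(m_a)$ and $P_{L,R}=(1\mp\gamma^5)/2$. The Hermitian matrices $g^\lambda(t,\mathbf x)$ and $\mu$ describe the matter potentials and the magnetic moments. The wave equation reads

$$
i\partial_t\Psi=[H_0+W(t,\mathbf x)]\Psi,\qquad H_0=\boldsymbol\alpha\cdot\mathbf p+\beta m, \tag{2.2}
$$

$$
W=\gamma^0\gamma_\lambda\left(g_L^\lambda P_L+g_R^\lambda P_R\right)+\tfrac12\mu\,\gamma^0\sigma_{\lambda\rho}F^{\lambda\rho}, \tag{2.3}
$$

with $g_L=g$ and $g_R=0$. Majorana neutrinos obey the same equation with $g_R=-g^{\mathrm T}$ and antisymmetric $\mu$.

Since the equation is linear, it is also satisfied by the matrix element of the quantized field between the vacuum and a one particle state. We understand $\Psi$ in this sense, so no Majorana condition is imposed on it.

We study the interval $0\le t\le T$ under two assumptions. Below, $\|\cdot\|$ is the $L^2$ norm of a function or the operator norm of a matrix or operator.

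**(A)** $W$ is any Hermitian matrix valued Borel function with $\|W(t,\mathbf x)\|\le w$. It is continuously differentiable in $t$ with respect to the supremum norm in $\mathbf x$. Neither continuity in $\mathbf x$ nor the particular form (2.3) is required.

**(B)** The initial wave function $\Psi_0$ has unit norm and is a superposition of free states with energies not less than $E$. Here $E\ge4m_*$ and $m_*=\max_a m_a$.

It is convenient to define

$$
\Gamma=\int_0^T\sup_{\mathbf x}\|\partial_tW\|\,dt,\qquad
\eta=\frac{4(2w+\Gamma)}{E},\qquad
\Theta=1+(w+\Gamma)T+\frac{m_*^2T}{E}. \tag{2.4}
$$

For static fields $\Gamma=0$. The quantity $\Theta$ measures the accumulated phases and can be very large.

Let $P_E$ be the spectral projector of $H_0$ on $[E/2,\infty)$. In Appendix A we show that few slow or negative energy components are generated:

$$
\|(1-P_E)\Psi(t)\|\le\eta. \tag{2.5}
$$

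The probability of a given flavor and chirality is $P(t)=\|Q\Psi(t)\|^2$, where $Q$ is the corresponding constant projector.

## III. Effective Hamiltonian

In this section we define the evolution along a ray and compare its Hamiltonian with that of Ref. [3].

For a momentum $\mathbf k=k\mathbf n$ we introduce the energies and the positive energy projector,

$$
\mathcal E=\mathrm{diag}(E_a),\qquad E_a(k)=\sqrt{k^2+m_a^2},\qquad
\Lambda(\mathbf k)=\tfrac12\left[1+H_0(\mathbf k)\mathcal E^{-1}\right]. \tag{3.1}
$$

The evolution matrix $\mathcal U(t;\mathbf y,\mathbf k)$ for the ray starting at $\mathbf y$ is defined by $\mathcal U(0)=1$ and

$$
i\frac{d\,\mathcal U}{dt}=h(t,\mathbf y+\mathbf nt,\mathbf k)\,\mathcal U,\qquad
h(t,\mathbf x,\mathbf k)=\mathcal E-k+\Lambda W(t,\mathbf x)\Lambda. \tag{3.2}
$$

The matrix $\mathcal U$ is unitary and commutes with $\Lambda$. On the $2N$-dimensional range of $\Lambda$, Eq. (3.2) is the effective Schrödinger equation.

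To make it explicit, we direct $\mathbf n$ along the third axis. Let $\chi_\pm$ be unit spinors with $\alpha_3\chi_\pm=\chi_\pm$ and $\gamma^5\chi_\pm=\pm\chi_\pm$. The positive energy spinors of helicity $\pm$ are $(C+\beta S)\chi_\pm$, where

$$
C=\sqrt{(1+k\mathcal E^{-1})/2},\qquad S=\sqrt{(1-k\mathcal E^{-1})/2}. \tag{3.3}
$$

For the interaction (2.3) with a purely magnetic field, the helicity blocks of $h$ are

$$
\begin{aligned}
h_{--}&=\mathcal E-k+C(g_L^0-g_L^3)C+S(g_R^0+g_R^3)S+B^3(C\mu S+S\mu C),\\
h_{++}&=\mathcal E-k+C(g_R^0-g_R^3)C+S(g_L^0+g_L^3)S-B^3(C\mu S+S\mu C),\\
h_{+-}&=h_{-+}^\dagger=Sg_L^\perp C-Cg_R^\perp S-B^\perp(C\mu C+S\mu S),
\end{aligned} \tag{3.4}
$$

where $X^\perp=X^1-iX^2$. Setting $C=1$, $S=0$ and $\mathcal E-k=m^2/2k$ gives the Hamiltonians of Refs. [1,2]. The terms linear in $S\approx m/2k$ are the known contributions of transverse currents and of a longitudinal magnetic field [10,16].

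For Dirac neutrinos in unpolarized matter at rest and a transverse field, the corrections of order $k^{-2}$ are

$$
\delta h_{--}=-\frac{\{m^2,g^0\}}{8k^2},\qquad
\delta h_{++}=\frac{mg^0m}{4k^2},\qquad
(\delta h_{+-})_{ab}=\frac{(m_a-m_b)^2}{8k^2}\mu_{ab}B^\perp. \tag{3.5}
$$

The diagonal entries agree with the correction in Sec. V of Ref. [3] when the diagonal magnetic moments vanish. The nonlinear dependence on $B$ found there with massless basis spinors does not appear in the exact helicity basis. In Appendix B we show that, for constant fields, the growing part of the neglected terms is smaller than the scale $m_*^2wT/k^2$ of these corrections by a factor of order $w/k$.

## IV. Evolution of an arbitrary wave packet

In this section we bound the difference between the solutions of Eqs. (2.2) and (3.2), using only (A) and (B). We may assume that $\nabla\Psi_0$ is square integrable, a property which is preserved under (A). The final bound extends to all $\Psi_0$ satisfying (B) by continuity.

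### A. Phase space wave function

We choose a length $\ell$ and a real window function of unit norm, $G(\mathbf z)\propto(1-\mathbf z^2/\ell^2)^2$ for $|\mathbf z|\le\ell$ and $G=0$ otherwise. The length $\ell$ is a free parameter unrelated to the size of the packet. For the profile $(1-r^2)^2$ on $[0,1]$, the integrals of its square, its squared gradient and its squared Laplacian with the weight $r^2$ are $128/3465$, $128/315$ and $64/7$. Hence

$$
a_1\equiv\|\nabla G\|=\frac{\sqrt{11}}{\ell},\qquad
a_2\equiv\|\nabla^2G\|=\frac{\sqrt{495/2}}{\ell^2}. \tag{4.1}
$$

We define

$$
\varphi(t,\mathbf y,\mathbf k)=\int\frac{d^3z}{(2\pi)^{3/2}}\,G(\mathbf z)\,e^{-i\mathbf k\cdot\mathbf z}\,\Psi(t,\mathbf y+\mathbf z). \tag{4.2}
$$

The Fourier transform of $\varphi$ in $\mathbf y$ is $\hat G(\mathbf k-\mathbf p)\hat\Psi(t,\mathbf p)$. Therefore, with $\mathbf p=-i\nabla_{\mathbf y}$ and $\mathbf q=\mathbf p-\mathbf k$, we have for any $\Psi$

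$$
\|\varphi\|=\|\Psi\|,\qquad
\big\||\mathbf q|\varphi\big\|=a_1\|\Psi\|,\qquad
\big\|\mathbf q^2\varphi\big\|=a_2\|\Psi\|. \tag{4.3}
$$

These identities hold at all times, however irregular $W$ is. For this reason we never have to differentiate $W$ or $\mathcal U$ in space.

Equation (2.2) becomes

$$
i\partial_t\varphi=[H_0(\mathbf k)+\boldsymbol\alpha\cdot\mathbf q+W(t,\mathbf y)]\varphi+\mathcal R, \tag{4.4}
$$

where $\mathcal R$ is the integral (4.2) with $W(t,\mathbf y+\mathbf z)-W(t,\mathbf y)$ inserted in front of $\Psi$.

To describe the inhomogeneity we take any Borel function $\omega$ such that

$$
\|W(t,\mathbf y+\mathbf z)-W(t,\mathbf y)\|\le\omega(t,\mathbf y)\le2w\qquad\text{for all }|\mathbf z|\le\ell, \tag{4.5}
$$

and introduce its largest integral along a light ray,

$$
\kappa=\sup_{\mathbf y,\mathbf n}\int_0^T\omega(t,\mathbf y+\mathbf nt)\,dt. \tag{4.6}
$$

The Plancherel theorem in $\mathbf k$ gives, at each $t$ and $\mathbf y$,

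$$
\int|\mathcal R|^2d^3k\le\omega^2\int|\varphi|^2d^3k. \tag{4.7}
$$

### B. Transport equation

Let $\Pi(\mathbf k)=\Lambda(\mathbf k)$ for $k\ge E/4$ and $\Pi=0$ otherwise. We put $u=\Pi\varphi$ and $v=(1-\Pi)\varphi$, and first show that $v$ is small.

Write $\varphi=\varphi'+\varphi''$, where the two terms are the transforms of $P_E\Psi$ and $(1-P_E)\Psi$. In the $(\mathbf p,\mathbf k)$ representation $\Lambda(\mathbf p)\varphi'=\varphi'$. The $a$-th component of $\varphi'$ vanishes unless $E_a(p)\ge E/2$, which implies $p\ge\sqrt3E/4$.

For $k\ge E/4$, Eq. (A3) yields

$$
|(1-\Pi)\varphi'|=\big|[\Lambda(\mathbf p)-\Lambda(\mathbf k)]\varphi'\big|\le\frac{4|\mathbf q|}{3E}|\varphi'|. \tag{4.8}
$$

For $k<E/4$ one has $|\mathbf q|\ge(\sqrt3-1)E/4>E/6$ on the support of $\varphi'$. In both cases $|(1-\Pi)\varphi'|\le6|\mathbf q||\varphi'|/E$. Using Eqs. (2.5) and (4.3) we get

$$
\|v(t)\|\le\eta_1\equiv\eta+\frac{6a_1}{E}. \tag{4.9}
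$$

Now we apply $\Pi$ to Eq. (4.4). The relation $\{\boldsymbol\alpha,H_0(\mathbf k)\}=2\mathbf k$ implies $\Lambda\boldsymbol\alpha\Lambda=\mathbf k\mathcal E^{-1}\Lambda$. Together with $\mathbf n\cdot\mathbf q=\mathbf n\cdot\mathbf p-k$, this gives the exact equation

$$
\begin{gathered}
i(\partial_t+\mathbf n\cdot\nabla_{\mathbf y})u=hu+r+\Pi\mathcal R,\\
r=(k\mathcal E^{-1}-1)\,\mathbf n\cdot\mathbf q\,u+\Pi(\boldsymbol\alpha\cdot\mathbf q+W)v.
\end{gathered} \tag{4.10}
$$

Only $k\ge E/4$ contributes to $r$. In this region $1-k/E_a\le m_*^2/2k^2\le8m_*^2/E^2$. In the term with $\boldsymbol\alpha\cdot\mathbf q$ we use Eq. (4.8) for $\varphi'$ and Eq. (2.5) for $\varphi''$. Then Eq. (4.3) leads to

$$
\int_0^T\|r\|\,dt\le\varepsilon_r\equiv T\left(\frac{8m_*^2a_1}{E^2}+\frac{4a_2}{3E}+a_1\eta+w\eta_1\right). \tag{4.11}
$$

### C. Integration along rays

The same treatment of $\mathcal R$ would give $T\sup\omega$, which is not small if $W$ has a jump. However, every ray spends only a short time near a curved interface. We exploit this by estimating $\mathcal R$ ray by ray.

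Let $J_1(\mathbf y,\mathbf k)$ and $J_2(\mathbf y,\mathbf k)$ be the integrals of $|r|$ and $|\mathcal R|$ over $0\le t\le T$ along the ray $(\mathbf y+\mathbf nt,\mathbf k)$. Since $\mathcal U$ is unitary, Eq. (4.10) implies, almost everywhere,

$$
\big|u(t,\mathbf y+\mathbf nt,\mathbf k)-\mathcal U(t;\mathbf y,\mathbf k)u(0,\mathbf y,\mathbf k)\big|\le J_1+J_2. \tag{4.12}
$$

The shift $\mathbf y\to\mathbf y+\mathbf nt$ preserves the phase space volume, so $\|J_1\|\le\varepsilon_r$ by the Minkowski inequality.

The Cauchy–Schwarz inequality along a ray gives $J_2^2\le\kappa\int dt\,|\mathcal R|^2/\omega$. The ratio is set to zero where $\omega=0$, since $\mathcal R$ vanishes there. Integrating over all rays and using Eq. (4.7), we obtain

$$
\|J_2\|\le\sqrt\kappa\,X,\qquad X^2\equiv\int_0^Tdt\int d^3y\,d^3k\;\omega|\varphi|^2\le2wT.
$$

We estimate $X$ by splitting $\varphi=u+v$. According to Eq. (4.12), $|u|\le|u(0)|+J_1+J_2$ along a ray. Thus $u$ contributes at most $\sqrt\kappa\,(1+\|J_1\|+\|J_2\|)$ to $X$. By Eq. (4.9), $v$ contributes at most $\sqrt{2wT}\,\eta_1$. This closes the estimate:

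$$
\|J_2\|\le\kappa\left(1+\|J_1\|+\|J_2\|\right)+\sqrt{2wT\kappa}\;\eta_1.
$$

All quantities here are finite, and $\sqrt{2wT\kappa}\le wT+\kappa/2$. For $\kappa<1$ it follows that

$$
\|J_1\|+\|J_2\|+2\eta_1\le\frac{\kappa+\varepsilon_r+(2+wT)\eta_1}{1-\kappa}. \tag{4.13}
$$

The term $2\eta_1$ on the left accounts for replacing $u$ by $\varphi$ at the times $t$ and $0$ in Eq. (4.12).

It remains to insert the constants (4.1). We have $4a_2/3<21/\ell^2$. The terms in the numerator which contain $a_1$ add up to

$$
\frac{a_1}{E}\left[\frac{8m_*^2T}{E}+4(2w+\Gamma)T+12(1+wT)\right]\le\frac{20a_1\Theta}{E}<\frac{67\,\Theta}{E\ell}.
$$

We arrive at the main result. *Under assumptions (A) and (B), for every $\ell$ with $\kappa<1$ and every $t\le T$,*

$$
\boxed{\begin{gathered}
\big\|\varphi(t,\mathbf y+\mathbf nt,\mathbf k)-\mathcal U(t;\mathbf y,\mathbf k)\,\varphi(0,\mathbf y,\mathbf k)\big\|\le\varepsilon,\\[4pt]
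\varepsilon=\frac1{1-\kappa}\left[\kappa+\frac{21\,T}{E\ell^2}+\frac{67\,\Theta}{E\ell}+2(1+wT)\eta\right].
\end{gathered}} \tag{4.14}
$$

The bound is independent of $N$, of the mixing parameters and of the shape of the packet. No adiabaticity is assumed, so level crossings are allowed.

### D. Transition probability

For unit vectors $\varphi_{1,2}$ and $0\le Q\le1$, the expectation values of $Q$ differ by $\mathrm{Re}\langle\varphi_1-\varphi_2,(Q-\frac12)(\varphi_1+\varphi_2)\rangle$. This is at most $\|\varphi_1-\varphi_2\|$ in modulus. Since $\|Q\Psi\|=\|Q\varphi\|$ for constant $Q$,

$$
\left|P(t)-\int d^3y\,d^3k\,\big|Q\,\mathcal U(t;\mathbf y,\mathbf k)\varphi(0,\mathbf y,\mathbf k)\big|^2\right|\le\varepsilon. \tag{4.15}
$$

Thus the exact probability equals, within $\varepsilon$, the quantum mechanical one averaged over initial positions and momenta. The same argument applies when $Q$ also selects a region of $\mathbf y$, i.e. a detector with spatial resolution $\ell$. In this sense Eq. (4.14) describes oscillations in space.

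Suppose now that $\|W(t,\mathbf x)-W(t,\mathbf x')\|\le D|\mathbf x-\mathbf x'|$, so that we can take $\kappa\le D\ell T$. Choosing $\ell=(42/DE)^{1/3}$ we get

$$
\varepsilon\le\frac{1}{1-3.5\,\delta^{1/3}}\left[5.3\,\delta^{1/3}+20\,\delta^{1/6}\frac{\Theta}{\sqrt{ET}}+\frac{16\,\Theta^2}{ET}\right],\qquad
\delta=\frac{D^2T^3}{E}, \tag{4.16}
$$

provided that the denominator is positive. The effective equation is therefore justified when $\delta\ll1$ and $\Theta^2\ll ET$.

## V. Neutrinos from a localized source in smooth fields

In this section we obtain a much smaller error under two additional assumptions. The packet is initially localized near the origin, $d\equiv\||\mathbf x|\Psi_0\|<\infty$. The field is the Fourier transform of a finite matrix valued measure,

$$
W(t,\mathbf x)=\int e^{i\mathbf s\cdot\mathbf x}\,d\tilde W_t(\mathbf s),\qquad
\int|\mathbf s|^j\,\|d\tilde W_t(\mathbf s)\|\le D_j,\quad j=1,2. \tag{5.1}
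$$

We let each momentum component evolve along its own ray from the source:

$$
\hat\Psi_{\rm ray}(t,\mathbf p)=e^{-ipt}c(t,\mathbf p),\qquad c=\mathcal U(t;0,\mathbf p)\hat\Psi_0(\mathbf p). \tag{5.2}
$$

This function lies in the range of $\Lambda(\mathbf p)$. It is supported in $p\ge p_0=\sqrt{E^2-m_*^2}>E/2$, where $P_E=\Lambda(\mathbf p)$.

Both $P_E\Psi$ and $\Psi_{\rm ray}$ start from $\Psi_0$ and obey the Schrödinger equation with the self-adjoint Hamiltonian $H_0+P_EWP_E$, up to source terms. These terms are $P_EW(1-P_E)\Psi$ and $P_E[W(t,\mathbf nt)-W(t,\mathbf x)]\Psi_{\rm ray}$, respectively, with $\mathbf n=\mathbf p/p$. Hence

$$
\|\Psi-\Psi_{\rm ray}\|\le(1+wT)\eta+\int_0^T\big\|[W(t,\mathbf x)-W(t,\mathbf nt)]\Psi_{\rm ray}\big\|\,dt. \tag{5.3}
$$

For a single harmonic in Eq. (5.1) we have to compare $e^{-i|\mathbf p-\mathbf s|t}c(\mathbf p-\mathbf s)$ with $e^{-i(p-\mathbf s\cdot\mathbf n)t}c(\mathbf p)$. Since

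$$
0\le|\mathbf p-\mathbf s|-p+\mathbf s\cdot\mathbf n\le\frac{s^2}{2p},
$$

the norm of their difference is at most $s\|\partial c\|+s^2t/2p_0$. Here $\partial$ is the momentum derivative in the direction of $\mathbf s$.

Equation (A3) gives $\|\partial\Lambda\|\le1/2p$, and $|\partial\mathbf n|\le1/p$. Using the unitarity of $\mathcal U$, we find for $p\ge p_0$

$$
\|\partial\,\mathcal U\|\le\int_0^t\big\|\partial\,[h(\tau,\mathbf n\tau,\mathbf p)]\big\|\,d\tau\le\frac{m_*^2t}{2p_0^2}+\frac{wt}{p_0}+\frac{D_1t^2}{2p_0}. \tag{5.4}
$$

Finally, $\|\partial c\|\le d+\sup\|\partial\,\mathcal U\|$. Integrating over $\mathbf s$ and $t$ we obtain, for all $t\le T$,

$$
\boxed{\|\Psi-\Psi_{\rm ray}\|\le\frac{D_1^2T^3}{6p_0}+\frac{D_2T^2}{4p_0}+D_1T\left(d+\frac{m_*^2T}{4p_0^2}+\frac{wT}{2p_0}\right)+(1+wT)\eta.} \tag{5.5}
$$

The same number bounds the error of any probability. The first term describes refraction and is linear in $\delta$, with $D_1$ in place of $D$. The second describes focusing. The third accounts for the size of the packet and the separation of its components.

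It was concluded in Sec. II of Ref. [3] that spatially localized packets do not oscillate. Equation (5.5) shows that no such restriction exists. In vacuum its right hand side vanishes, and Eq. (5.2) carries the usual phases $e^{-iE_at}$ for any $d$.

## VI. Breakdown of the effective equation in a slowly varying background

In this section we show that the condition on $\delta$ cannot be replaced by the usual local conditions.

Consider two massless left-handed flavors $\nu_\alpha$ and $\nu_\beta$, and put $\nu_{1,2}=(\nu_\alpha\pm\nu_\beta)/\sqrt2$. Let a nonstandard static potential act on $\nu_1$ only:

$$
V=\frac1L\,f'(\zeta)\,[\xi_1]_K,\qquad
\zeta=\frac zL,\quad \boldsymbol\xi=\frac{\mathbf x_\perp}{r_F},\quad
r_F=\sqrt{\frac Lk},\quad K=(kL)^{1/4}. \tag{6.1}
$$

Here $k$ is the beam momentum and $[\xi]_K=\max\{-K,\min(\xi,K)\}$. The real smooth function $f$ has compact support in $(0,1)$ and satisfies $\int f\,d\zeta=0$.

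We keep $f$ fixed and let $kL\to\infty$, with $T=2L$ and $E=k/2$. Then $w=O(K/L)$ and $D=[1+o(1)]\max|f'|/(Lr_F)$, so

$$
\frac wE\to0,\qquad \frac D{Ew}\to0,\qquad \frac{\Theta^2}{ET}\to0,\qquad \delta\to16\max|f'|^2. \tag{6.2}
$$

The potential is thus arbitrarily weak and varies arbitrarily little over a wavelength.

Along a straight ray which crosses the layer inside the region $|\xi_1|\le K$, the coordinate $\xi_1$ is linear in $\zeta$. Since $\int f'd\zeta=\int\zeta f'd\zeta=0$, we have $\int V\,dt=0$. Equation (3.2) then predicts no conversion on *every* such ray.

Now we solve the wave equation. Let $b(\zeta,\boldsymbol\xi)$ obey

$$
i\partial_\zeta b=\left[\tfrac12\mathbf P^2+f'(\zeta)\xi_1\right]b,\qquad \mathbf P=-i\nabla_{\boldsymbol\xi}, \tag{6.3}
$$

with $b(0,\boldsymbol\xi)$ a fixed normalized Gaussian. Direct substitution shows that

$$
b(\zeta)=e^{-if(\zeta)\xi_1}\exp\left\{-\frac i2\int_0^\zeta[\mathbf P-f(\zeta')\mathbf e_1]^2d\zeta'\right\}b(0). \tag{6.4}
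$$

For $\zeta\le0$ this is the free solution. For $\zeta\ge1$ it is the free solution multiplied by $e^{-i\theta}$, where $\theta=\frac12\int f^2d\zeta$.

We take a smooth envelope $a$ supported in $(-1,0)$ and define

$$
\psi=e^{ik(z-t)}(\psi_0+\psi_1),\qquad
\psi_0\propto a\!\left(\frac{z-t}L\right)b\,\chi_-,\qquad
\psi_1=\frac{\boldsymbol\alpha_\perp\cdot\mathbf p_\perp}{2k}\psi_0, \tag{6.5}
$$

with $\|\psi_0\|=1$. Using $\alpha_3\psi_0=\psi_0$, $\alpha_3\psi_1=-\psi_1$ and Eq. (6.3), one gets

$$
(i\partial_t-\boldsymbol\alpha\cdot\mathbf p-V)\psi=e^{ik(z-t)}\left[(V_\infty-V)\psi_0+(i\partial_t-i\partial_z-V)\psi_1\right], \tag{6.6}
$$

where $V_\infty=f'(\zeta)\xi_1/L$.

The function $b$ does not depend on $k$ or $L$. It decreases rapidly in $\boldsymbol\xi$ with all its derivatives, uniformly for $-1\le\zeta\le2$. Also $|V|\le|V_\infty|$, and $V=V_\infty$ for $|\xi_1|\le K$. Therefore $\|\psi_1\|=O[(kL)^{-1/2}]$, and the right hand side of Eq. (6.6) has norm $O[L^{-1}(kL)^{-1/2}]$. By unitarity, the exact solution with the initial value $e^{ikz}\psi_0$ differs from $e^{ik(z-t)}\psi_0$ by $O[(kL)^{-1/2}]$ for $t\le2L$.

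The same construction with $f=0$ describes $\nu_2$, which has the same initial profile. At $t=2L$ the envelope is supported in $\zeta>1$. Hence

$$
P_{\nu_\beta\to\nu_\alpha}=\sin^2\frac\theta2+O\left[(kL)^{-1/2}\right]. \tag{6.7}
$$

The part of the initial state with energies below $E$ has vanishing norm in the limit, so it can be removed to satisfy (B).

The beam has width of order $r_F$ and angular spread of order $r_F/L$. Rays leaving the region $|\xi_1|\le K$ therefore have vanishing weight, and the ray average in Eq. (4.15), taken e.g. with $\ell=r_F$, tends to zero. For $\theta=\pi$ the true conversion is nevertheless complete.

Under a rescaling of $f$, the phase $\theta$ is proportional to $\delta$. For the initial state $(\nu_1+i\nu_2)/\sqrt2$, the exact and ray probabilities of $\nu_\alpha$ differ in the limit by $|\sin\theta|/2$. So no general bound can decrease faster than linearly in $\delta$. Together with Eq. (4.16), this proves that, for $\Theta^2/ET\to0$, the effective equation becomes exact uniformly over fields and packets if and only if $\delta\to0$.

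Physically, $\theta$ is the phase of the transverse kinetic energy. It is analogous to the leading correction to the eikonal approximation and to the recoil phase in atom interferometry [17].

## VII. Neutrinos in the Earth and in the Sun

In this section we evaluate the bounds for simple static models, taking $m_*=0.1$ eV.

Let $W$ depend only on the radius, vanish outside a sphere of radius $R$, and have total variation $\mathcal V$ along the radius. Any number of jumps is allowed. For $\omega(\mathbf y)$ we take the smaller of $2w$ and the variation of $W$ over radii within $\ell$ of $|\mathbf y|$. For $\ell\le R$, a straight line has length at most $4\sqrt{R\ell}$ inside a shell of half-width $\ell$ and mean radius at most $R$. Thus

$$
\kappa\le4\mathcal V\sqrt{R\ell}. \tag{7.1}
$$

For the Earth we put $w=\mathcal V=5\times10^{-13}$ eV, $R=3.3\times10^{13}\ \mathrm{eV}^{-1}$, $T=2R$ and $E=1$ GeV. We choose $\ell=5\times10^4\ \mathrm{eV}^{-1}\approx1$ cm. The first two terms in Eq. (4.14) are about $2.6\times10^{-3}$ and $5.5\times10^{-4}$, and the others are below $10^{-9}$. Hence $\varepsilon<3.2\times10^{-3}$ for every wave packet, including those which graze the core boundary.

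For the Sun we assume $\|\nabla W\|\le(w/r_0)e^{-|\mathbf x|/r_0}$, with $w=2\times10^{-11}$ eV and $r_0=0.1R_\odot$. Then $\kappa\le2w\ell e^{\ell/r_0}$. We take $T=7.1\times10^{15}\ \mathrm{eV}^{-1}\approx2R_\odot$, $E=1$ MeV and $\ell=2\times10^7\ \mathrm{eV}^{-1}\approx4$ m. The first three terms in Eq. (4.14) are about $8.0\times10^{-4}$, $3.7\times10^{-4}$ and $2.4\times10^{-4}$, and the last is negligible. Hence $\varepsilon<1.5\times10^{-3}$.

These are worst case values. If the solar profile is modeled by a Gaussian of height $w$ and standard deviation $r_0$, then $D_1\le\sqrt3\,w/r_0$ and $D_2=3w/r_0^2$. For $d\le1\ \mu$m and any position of the source, Eq. (5.5) gives an error below $2\times10^{-8}$.

## VIII. Conclusion

We have derived the equation for neutrino spin flavor oscillations from the relativistic wave equation with the explicit error bound (4.14). This removes the restrictions of Ref. [3] to two flavors, constant fields and broad packets. It also supplies the control of the accumulated error which is absent from the derivations for nonuniform media [7–10], and it covers density jumps. For smooth fields and a localized source we have obtained the sharper bound (5.5). The example of Sec. VI shows that a weak potential which varies slowly on the scale of a wavelength does not by itself guarantee the validity of the effective equation.

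Several limitations should be mentioned. The external fields are prescribed, so collisions and neutrino self-interactions are not treated. Production and detection enter only through $\Psi_0$ and $Q$. Assumption (A) admits static jumps and moving fronts of finite thickness, but not a moving discontinuity. For the worst case error of probabilities we have shown only that the power of $\delta$ lies between $1/3$ and $1$. Finally, near a supernova neutrinosphere, with $DT\sim10^{-2}$ eV, $T\sim10$ km and $E\sim10$ MeV, one has $\delta\sim1$, and our bounds give no information.

## Appendix A: Estimates for the energy projectors

In this Appendix we prove Eq. (2.5) and the inequality for $\Lambda$ used in Secs. IV and V.

Let $\Xi(\lambda)$ equal $1$ for $\lambda\le E/2$ and $0$ for $\lambda\ge E$. In between, let $-\Xi'$ be the symmetric triangle of height $4/E$. The Fourier transform of a centered triangle is nonnegative, so $\Xi'(\lambda)=\int e^{i\tau\lambda}\varrho(\tau)d\tau$ with $\int|\varrho|d\tau=4/E$.

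For self-adjoint $H_{1,2}$ with a bounded difference, $\|e^{i\tau H_1}-e^{i\tau H_2}\|\le|\tau|\|H_1-H_2\|$. The standard argument [18] then gives

$$
\|\Xi(H_1)-\Xi(H_2)\|=\left\|\int\varrho(\tau)\frac{e^{i\tau H_1}-e^{i\tau H_2}}{i\tau}d\tau\right\|\le\frac4E\|H_1-H_2\|. \tag{A1}
$$

We replace $W$ by a step function of time with the values $W(t_j)$. On each step $\|\Xi(H_0+W)\Psi\|$ is conserved. By Eq. (A1), its jumps add up to at most $4\Gamma/E$. Its initial value is at most $4w/E$, because $\Xi(H_0)\Psi_0=0$. Passing back to $\Xi(H_0)$ costs another $4w/E$. Therefore

$$
\|(1-P_E)\Psi(t)\|\le\|\Xi(H_0)\Psi(t)\|\le\frac{4(2w+\Gamma)}E. \tag{A2}
$$

As the steps are refined, the potentials converge uniformly and the solutions converge in norm. This proves Eq. (2.5).

Next, consider the Euclidean four-vectors $A=(\mathbf p,m_a)$ and $A'=(\mathbf k,m_a)$, with unit vectors $e$ and $e'$. On the $a$-th mass eigenstate the Dirac algebra gives $\|\Lambda(\mathbf p)-\Lambda(\mathbf k)\|_a=|e-e'|/2$. Since $|e-e'|\le2$,

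$$
|A-A'|^2=(|A|-|A'|)^2+|A||A'||e-e'|^2\ge\tfrac14(|A|+|A'|)^2|e-e'|^2.
$$

Consequently,

$$
\|\Lambda(\mathbf p)-\Lambda(\mathbf k)\|_a\le\frac{|\mathbf p-\mathbf k|}{E_a(p)+E_a(k)}. \tag{A3}
$$

## Appendix B: Accuracy of the effective Hamiltonian in constant fields

In this Appendix we show that it is legitimate to keep the corrections (3.5) when the fields are constant. The momentum is then conserved, and $H=H_0(\mathbf k)+W$ is a matrix. We assume $k>w$ and put $w'=\|(1-\Lambda)W\Lambda\|$.

Let $\Lambda'$ project on the positive eigenvalues of $H$. Following Davis and Kahan [19], we consider $Y=(1-\Lambda)\Lambda'$. It obeys

$$
YH-H_-Y=(1-\Lambda)W\Lambda\Lambda',\qquad H_-=(1-\Lambda)H(1-\Lambda). \tag{B1}
$$

We have $H\ge k-w$ on the range of $\Lambda'$, and $H_-\le-(k-w)$ on the range of $1-\Lambda$. Hence

$$
Y=\int_0^\infty e^{\tau H_-}(1-\Lambda)W\Lambda\Lambda'e^{-\tau H}d\tau,\qquad \|Y\|\le\frac{w'}{2(k-w)}.
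$$

The same bound holds for $(1-\Lambda')\Lambda$. Since $\Lambda'$ commutes with $H$, we get $\|(1-\Lambda)e^{-iHt}\Lambda\|\le w'/(k-w)$. This component acts back on the range of $\Lambda$ through a matrix of norm $w'$. Therefore

$$
\left\|\left[e^{-iHt}-e^{-i(k+h)t}\right]\Lambda\right\|\le\frac{w'(1+w't)}{k-w}. \tag{B2}
$$

For unpolarized matter at rest and a transverse magnetic field, $W$ commutes with $\boldsymbol\alpha\cdot\mathbf n$. Moreover, $\|\Lambda-\frac12(1+\boldsymbol\alpha\cdot\mathbf n)\|\le m_*/2k$. Thus $w'\le\|[W,\Lambda]\|\le m_*w/k$. The growing part of the error (B2) is then of order $m_*^2w^2t/k^3$, whereas the corrections (3.5) contribute at order $m_*^2wt/k^2$.
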